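\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bsa}{\mathcal{B}^{\textup{sa}}}
\newcommand{\Csa}{\mathcal{C}^{\textup{sa}}}
\newcommand{\BF}{\mathcal{BF}^{\textup{sa}}}
\newcommand{\CF}{\mathcal{CF}^{\textup{sa}}}

\title{Elementary Proofs of the Comparison and Uniqueness Theorems for the Spectral Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf 2020 Mathematics Subject Classification: Primary 58J30; Secondary 47A53, 47A55}}

\begin{abstract}
\noindent
The spectral flow counts, with signs, the eigenvalues that pass through $0$ along a path of selfadjoint Fredholm operators. We give short and self-contained proofs of two theorems of Starostka and Waterstraat on this invariant. Firstly, their comparison principle for relatively compact perturbations is read off from the sum that defines the spectral flow, without homotopy invariance or crossing forms. Secondly, their uniqueness theorem for paths with arbitrary endpoints is obtained by applying the axioms to one rectangle for each term of this sum. Neither the fundamental group of the space of selfadjoint Fredholm operators nor the connectedness of its set of invertible elements is needed.
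\end{abstract}

\section{Introduction}
Atiyah, Patodi and Singer \cite{APS} attached to a path of selfadjoint Fredholm operators an integer, its spectral flow, which records how many more eigenvalues cross $0$ upwards than downwards. Phillips \cite{Phillips} expressed it as a finite sum of differences of eigenvalue counts, and Booss-Bavnbek, Lesch and Phillips \cite{BLP} extended this formula to gap-continuous paths of unbounded operators. In this setting Starostka and Waterstraat \cite{SW} proved two main theorems, a \textit{comparison principle} and a \textit{uniqueness theorem}. The purpose of this note is to show that both follow directly, and in full generality, from Phillips' formula.

The comparison principle \cite[Thm.~3.9]{SW} orders the spectral flows of two relatively compact perturbations of a path when the perturbations are ordered at the endpoints. For bounded operators it goes back to Pejsachowicz and Waterstraat \cite[\S 7]{PW}. The proof in \cite{SW} combines a homotopy formula, an estimate for the gap metric, and the computation of the spectral flow by crossing forms from \cite{RS,W}. As the hypotheses only make these forms semidefinite, that approach also calls for a perturbation to regular crossings, of the kind used in \cite[\S 3.1]{CJW}. We observe instead that, once Phillips' sum is regrouped, a small perturbation can change only two of its terms. These belong to the endpoints, and a Neumann series shows in which direction they move.

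The uniqueness theorem \cite[Thm.~4.3]{SW} characterises the spectral flow by four axioms. Its proof uses that the space of operators under consideration has infinite cyclic fundamental group. This rests on work of Atiyah and Singer \cite{AS} for the norm topology, of Lesch \cite{Lesch} for the Riesz topology and of Joachim \cite{Joachim} for the gap topology. The proof also uses that the invertible operators in this space form a path-connected set. For paths with invertible endpoints there are characterisations by other axioms. Lesch's argument for the gap topology \cite{Lesch} avoids the fundamental group, but it needs connectedness and a deformation of paths to a normal form. The theorem of Ciriza, Fitzpatrick and Pejsachowicz \cite{CFP} and its recent equivariant version \cite{IJSW} are based on a reduction to finite dimensions. Our proof needs none of these tools. The only deformation in it is the addition of a multiple of the identity, and it yields Phillips' formula term by term.

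Let us indicate where the ingredients come from. The localisation is that of \cite{Phillips}, and counting eigenvalues between consecutive levels is the description of the spectral flow used by Melrose \cite{Melrose}. Homotopy rectangles are a familiar means of comparing the spectral flow with a Maslov index; see \cite{BF} and, for a recent instance, the proof of \cite[Thm.~2.4]{HPW}. Our two lemmas are classical perturbation theory. What we add is that these simple means suffice for both theorems. For the subject as a whole there is the monograph \cite{DSW}; our comparison with earlier proofs covers only the articles named above.

Section 2 contains the definition of the spectral flow and the continuity properties on which it is based. We prove the comparison principle in Section 3 and the uniqueness theorem in Section 4. The two proofs are independent of each other.

\section{The Spectral Flow and Eigenvalue Counts}
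Throughout, $H\neq\{0\}$ is a separable Hilbert space over $\mathbb{R}$ or $\mathbb{C}$, and $I=[0,1]$. In the real case, spectral notions refer to the complexification. We write $\Bsa(H)$ for the bounded selfadjoint operators with the norm topology, and $\Csa(H)$ for all selfadjoint operators with the \textit{gap topology}. The latter is the topology of the metric $\|(S+i)^{-1}-(T+i)^{-1}\|$ (see \cite[Thm.~1.1]{BLP}). Here and below, scalars stand for multiples of the identity. The subspaces of Fredholm operators are denoted by $\BF(H)$ and $\CF(H)$.

For $T\in\Csa(H)$ and an interval $J$, let
\[
n(T,J)=\dim\im\chi_J(T)
\]
be the rank of the spectral projection of $T$ for $J$. We call $a>0$ \textit{admissible} for $T$ if $\pm a\notin\sigma(T)$ and $n(T,[-a,a])<\infty$. In this case $\sigma(T)\cap[-a,a]$ consists of finitely many eigenvalues of finite multiplicity, and $T+t$ is Fredholm for $|t|\leq a$. Every $T\in\CF(H)$ has an admissible number.

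The following lemma is standard (for (ii), cf.\ \cite[Thms.~VIII.20, VIII.23]{ReedSimon}), and we include its proof for completeness.

\begin{lemma}\label{lemma-stability}
\begin{enumerate}
\item[(i)] The map $\Csa(H)\times\Bsa(H)\to\Csa(H)$, $(T,B)\mapsto T+B$, is continuous.
\item[(ii)] Let $T\in\Csa(H)$ and let $a<b$ be real numbers outside $\sigma(T)$. Then $a,b\notin\sigma(S)$ and $n(S,[a,b])=n(T,[a,b])$ for all $S$ in a neighbourhood of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $R=(T+i)^{-1}$. Then $1+BR=(T+B+i)R$ is a bounded bijection of $H$, and $(T+B+i)^{-1}=R(1+BR)^{-1}$ depends continuously on $R$ and $B$.

(ii) By the Stone--Weierstrass theorem, every $\varphi\in C_0(\mathbb{R})$ is a uniform limit of polynomials in $(x\pm i)^{-1}$, and so $S\mapsto\varphi(S)$ is norm-continuous. Let $U$ be a compact neighbourhood of $\{a,b\}$ that is disjoint from $\sigma(T)$. Choose $\psi,\varphi\in C_0(\mathbb{R})$ with $\psi=1$ on $U$, $\psi=0$ on $\sigma(T)$, and $\varphi=\chi_{[a,b]}$ outside $U$. For $S$ near $T$ we have $\|\psi(S)\|<1$, hence $\sigma(S)\cap U=\emptyset$, and
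\[
\|\chi_{[a,b]}(S)-\chi_{[a,b]}(T)\|=\|\varphi(S)-\varphi(T)\|<1.
\]
Thus each of the two projections is injective on the range of the other, and their ranks agree.
\end{proof}

\noindent
By (ii), the operators for which a given number is admissible form an open set. Moreover,
\begin{align}\label{levels}
T\mapsto n(T,[0,a])-n(T,[0,b])\quad\text{is locally constant where $a$ and $b$ are admissible,}
\end{align}
since for $b<a$ this difference is $n(T,[b,a])$.

Let $\A=\{\A_\lambda\}_{\lambda\in I}$ be a path in $\CF(H)$. By compactness, we can choose $0=\lambda_0<\dots<\lambda_N=1$ and $a_1,\dots,a_N$ such that $a_i$ is admissible for $\A_\lambda$ whenever $\lambda\in[\lambda_{i-1},\lambda_i]$. Following \cite{Phillips,BLP}, the \textit{spectral flow} is defined by
\begin{align}\label{def-sfl}
\sfl(\A)=\sum_{i=1}^N\Big(n(\A_{\lambda_i},[0,a_i])-n(\A_{\lambda_{i-1}},[0,a_i])\Big).
\end{align}
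Refining the partition does not alter this sum, and by \eqref{levels} neither does another choice of the $a_i$. Hence it depends on $\A$ only.

\section{The Comparison Principle}

\subsection{Small Nonnegative Perturbations}
We first look at a single eigenvalue count. As usual, $A\geq B$ means that $\langle(A-B)u,u\rangle\geq0$ for all $u\in H$.

\begin{lemma}\label{lemma-sign}
Let $a$ be admissible for $T$. If $B\in\Bsa(H)$, $B\geq0$ and $\|B\|$ is sufficiently small, then
\[
n(T-B,[0,a])\leq n(T,[0,a])=n(T+B,[0,a]).
\]
\end{lemma}

\begin{proof}
Choose $c>0$ such that $\sigma(T)\cap[-2c,0)=\emptyset$. For small $\|B\|$, Lemma \ref{lemma-stability} gives
\[
n(T\pm B,[-c,a])=n(T,[-c,a])=n(T,[0,a]).
\]
This implies the inequality. For the equality it remains to see that $T+B$ has no spectrum in $[-c,0)$ if $0\leq B\leq c$. For $x\in[-c,0)$, write
\[
T+B-x=\big(T-(x-\tfrac c2)\big)+\big(B-\tfrac c2\big).
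\]
As $[x-c,x]$ is disjoint from $\sigma(T)$, the first summand has an inverse of norm less than $2/c$. The second has norm at most $c/2$. So the sum is invertible by the Neumann series.
\end{proof}

\subsection{Relatively Compact Perturbations of Paths}
We can now prove the first of the two theorems.

\begin{theorem}[{\cite[Thm.~3.9]{SW}}]\label{thm-comparison}
Let $\A$ be a path in $\CF(H)$, and let $\K,\K'$ be paths in $\Bsa(H)$ such that $\K_\lambda$ and $\K'_\lambda$ are compact relative to $\A_\lambda$ for each $\lambda\in I$. If $\K'_0\geq\K_0$ and $\K_1\geq\K'_1$, then
\[
\sfl(\A+\K)\geq\sfl(\A+\K').
\]
\end{theorem}

\begin{proof}
The map $h(s,\lambda)=\A_\lambda+(1-s)\K'_\lambda+s\K_\lambda$ is continuous on $I\times I$ by Lemma \ref{lemma-stability}(i). It takes values in $\CF(H)$, as a relatively compact perturbation of a closed Fredholm operator is Fredholm \cite[Thm.~IV.5.26]{Kato}. We set $f(s)=\sfl(h(s,\cdot))$ and have to show that $f(1)\geq f(0)$.

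Fix $r\in I$, and choose $\lambda_i$ and $a_i$ as in \eqref{def-sfl} for the path $h(r,\cdot)$. Since admissibility is an open condition and the intervals $[\lambda_{i-1},\lambda_i]$ are compact, the same choice serves for $h(s,\cdot)$ if $s$ is near $r$. Collecting the terms of \eqref{def-sfl} that belong to the same $\lambda_i$, we get
\begin{align}\label{regroup}
\begin{split}
f(s)={}&n(h(s,1),[0,a_N])-n(h(s,0),[0,a_1])\\
&+\sum_{i=1}^{N-1}\Big(n(h(s,\lambda_i),[0,a_i])-n(h(s,\lambda_i),[0,a_{i+1}])\Big).
\end{split}
\end{align}
The second line is constant near $r$ by \eqref{levels}. In the first line,
\[
h(s,1)=h(r,1)+(s-r)(\K_1-\K'_1),\qquad h(s,0)=h(r,0)-(s-r)(\K'_0-\K_0),
\]
so Lemma \ref{lemma-sign} applies. If $s$ moves slightly to the right of $r$, the count at $\lambda=1$ stays the same and the count at $\lambda=0$ can only drop. If $s$ moves slightly to the left, the two endpoints exchange roles. Hence, for $s\in I$ near $r$,
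\begin{align}\label{local}
f(s)\leq f(r)\quad\text{if }s\leq r,\qquad\qquad f(s)\geq f(r)\quad\text{if }s\geq r.
\end{align}
Now take $r=\sup\{s\in I:\,f(s)\geq f(0)\}$. The first part of \eqref{local} gives $f(r)\geq f(0)$, and then the second part forces $r=1$.
\end{proof}

\begin{rem}\label{rem-homotopy}
Relative compactness was used only to ensure that all $h(s,\lambda)$ are Fredholm. Note also that \eqref{regroup} holds for every continuous $h:I\times I\to\CF(H)$. If $h(s,0)$ and $h(s,1)$ do not depend on $s$, it shows that $f$ is locally constant, which recovers the homotopy invariance of the spectral flow.
\end{rem}

\section{The Axiomatic Characterisation}

\subsection{The Spaces and the Axioms}
The uniqueness theorem is stated in \cite{SW} for a complex $H$ of infinite dimension and for three spaces $X$. These are $\CF(H)$ with the gap topology, $\BF_\ast(H)$ with the norm topology, and $\CF_\ast(H)$ with the \textit{Riesz metric} $\|F(S)-F(T)\|$, where $F(x)=x(1+x^2)^{-1/2}$. The star denotes the component of those operators whose positive and negative spectral subspaces both have infinite dimension. We allow $X$ to be any set of selfadjoint Fredholm operators with a topology for which the following holds.

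\begin{itemize}
\item[(S)] The inclusion $X\to\CF(H)$ is continuous. If $\A$ is a path in $X$ and $a$ is admissible for all $\A_\lambda$, then $(\lambda,t)\mapsto\A_\lambda+t$, $|t|\leq a$, is a continuous map into $X$.
\end{itemize}

\noindent
Let us check that this covers the three spaces above. A shift by $|t|\leq a$ changes the positive and negative spectral subspaces by finitely many dimensions, so it does not lead out of $X$. For the gap and norm topologies, the continuity assertions are immediate from Lemma \ref{lemma-stability}(i). For the Riesz metric, note that a continuous function $\varphi$ on $[-\infty,\infty]$ is a uniform limit of polynomials in $F$, so that $T\mapsto\varphi(T)$ is continuous. It now suffices to take $\varphi(x)=(x+i)^{-1}$ and $\varphi(x)=F(x+t)$, and to use $\|F(T+t)-F(T+t')\|\leq|t-t'|$.

For $T\in X$, let $\delta(T)$ be half the distance from $0$ to $\sigma(T)\setminus\{0\}$. If the latter set is empty, which can happen only in finite dimensions, we put $\delta(T)=1$. In either case $\delta(T)$ is admissible for $T$. Let $\Omega(X)$ be the set of all paths in $X$, where paths on other compact intervals are transferred to $I$ by an increasing affine change of parameter. The axioms of \cite{SW} for a map $\mu:\Omega(X)\to\mathbb{Z}$ are the following.

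\begin{itemize}
\item[(C)] $\mu(\A^1\ast\A^2)=\mu(\A^1)+\mu(\A^2)$ whenever the concatenation $\A^1\ast\A^2$ is defined.
\item[(H)] $\mu$ takes the same value on paths that are homotopic in $X$ with fixed endpoints.
\item[(Z)] $\mu$ vanishes on paths of invertible operators.
\item[(N)] For every $T\in X$,
\[
\mu\big(\{T+t\}_{t\in[-\delta(T),\delta(T)]}\big)=\dim\ker T,\qquad \mu\big(\{T+t\}_{t\in[0,\delta(T)]}\big)=0.
\]
\end{itemize}

\noindent
By (H), increasing reparametrisations do not affect $\mu$. Thus (C) makes $\mu$ additive under every subdivision of the parameter interval.

\subsection{Recovering the Spectral Flow from the Axioms}
For the three spaces listed above, the next statement is \cite[Thm.~4.3]{SW}.

\begin{theorem}\label{thm-uniqueness}
Assume that $X$ satisfies (S). If $\mu:\Omega(X)\to\mathbb{Z}$ satisfies (C), (H), (Z) and (N), then $\mu(\A)=\sfl(\A)$ for every $\A\in\Omega(X)$.
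\end{theorem}

\begin{proof}
We first show that $\mu$ counts eigenvalues along shifts: if $a$ is admissible for $T\in X$, then
\begin{align}\label{shift}
\mu\big(\{T+t\}_{t\in[-a,0]}\big)=n(T,[0,a]).
\end{align}
Write $m[\alpha,\beta]=\mu(\{T+t\}_{t\in[\alpha,\beta]})$. For $\tau\in[-a,0]$ and $0<\varepsilon\leq\delta(T+\tau)$ we have
\[
m[\tau,\tau+\varepsilon]=0,\qquad m[\tau-\varepsilon,\tau]=\dim\ker(T+\tau).
\]
Indeed, for $\varepsilon=\delta(T+\tau)$ this follows from (N) and (C), and decreasing $\varepsilon$ only removes paths of invertible operators, which do not contribute by (Z). Now let $-a=\tau_0<\dots<\tau_k=0$ include the finitely many $\tau\in[-a,0]$ for which $T+\tau$ is not invertible. For small $\varepsilon>0$,
\[
m[\tau_{j-1},\tau_j]=m[\tau_{j-1},\tau_{j-1}+\varepsilon]+m[\tau_{j-1}+\varepsilon,\tau_j-\varepsilon]+m[\tau_j-\varepsilon,\tau_j]=\dim\ker(T+\tau_j),
\]
where the middle term vanishes by (Z). As $a\notin\sigma(T)$, summing over $j=1,\dots,k$ gives \eqref{shift}.

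Let now $\A\in\Omega(X)$, and choose $\lambda_i$ and $a_i$ as in \eqref{def-sfl}. By (S), the map $(\lambda,t)\mapsto\A_\lambda+t$ sends the rectangle $[\lambda_{i-1},\lambda_i]\times[-a_i,0]$ continuously into $X$. The values of $\mu$ on its four sides are as follows:
\[
\xymatrix@C=8em@R=3em{
\A_{\lambda_{i-1}}\ar[r]^{\mu(\A|_{[\lambda_{i-1},\lambda_i]})} & \A_{\lambda_i}\\
\A_{\lambda_{i-1}}-a_i\ar[u]^{n(\A_{\lambda_{i-1}},[0,a_i])}\ar[r]_{0} & \A_{\lambda_i}-a_i\ar[u]_{n(\A_{\lambda_i},[0,a_i])}
}
\]
For the vertical sides this is \eqref{shift}. For the bottom side it is (Z), because $a_i\notin\sigma(\A_\lambda)$ on $[\lambda_{i-1},\lambda_i]$. As the rectangle is convex, the two routes from the lower left to the upper right corner are homotopic with fixed endpoints. Hence (H) and (C) yield
\[
\mu(\A|_{[\lambda_{i-1},\lambda_i]})=n(\A_{\lambda_i},[0,a_i])-n(\A_{\lambda_{i-1}},[0,a_i]).
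\]
The left hand sides add up to $\mu(\A)$ by (C), and the right hand sides add up to $\sfl(\A)$ by \eqref{def-sfl}.
\end{proof}

\noindent
Conversely, the spectral flow satisfies the four axioms. Properties (C) and (N) can be read off from \eqref{def-sfl}, (Z) follows from Lemma \ref{lemma-stability}(ii) for the intervals $[0,a_i]$, and (H) was noted in Remark \ref{rem-homotopy}.

\begin{rem}
Since (S) is the only assumption on $X$, Theorem \ref{thm-uniqueness} also applies to real or finite-dimensional $H$, and to the essentially positive and the essentially negative operators. Connectedness plays no role because (N) is imposed at every $T\in X$. In this respect the theorem differs from that of Lesch \cite{Lesch}, who normalises $\mu$ on a single path and whose result is not reproved here.
\end{rem}

\end{document}
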